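\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\MakeSet}{\mathsf{MakeSet}}
\newcommand{\Union}{\mathsf{Union}}
\newcommand{\Find}{\mathsf{Find}}
\newcommand{\Delete}{\mathsf{Delete}}
\newcommand{\Lift}{\mathsf{Lift}}

\title{A Short Proof of the Worst-Case Tradeoff\\
       for Union-Find with Constant-Time Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In union-find with deletions, space and query time are measured against the
elements that are still present.  Li and Hong recently showed that, for each
integer $k\ge2$, linear space suffices to perform $\MakeSet$ and $\Delete$ in
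$O(1)$ time, $\Union$ in $O(k)$ time, and $\Find$ in $O(1+\log_k n)$ time on a
set of current size $n$, all in the worst case.  We give a short,
self-contained proof of their theorem with a simpler data structure.

Each set is one tree with its elements at the leaves.  Unions and deletions
share a single repair step, which moves a few nodes to their grandparent.  The
analysis follows the Kraft sum of the tree and shows that its height never
exceeds $2+2\log_k n$.
\end{abstract}

\section{Introduction}

A union-find structure stores disjoint sets, merges them on request, and reports
which set holds a given element.  Allowing $O(k)$ worst-case time for a union
brings the worst-case time of a find down to $O(\log_k n)$, and this is
optimal~\cite{Blum,Smid,ABR}.

Kaplan, Shafrir, and Tarjan~\cite{KST} added deletions and required $n$ to be
the current size of the queried set.  Their deletions cost as much as finds.
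The cost was lowered to $O(\log^* n)$ for all $k$ in~\cite{AGRT}, and to $O(1)$
for constant $k$ by Alstrup et al.~\cite{ATGRZ}, whose structure was then
simplified by Ben-Amram and Yoffe~\cite{BY}.  Li and Hong~\cite{LH} finally
obtained constant-time deletion for all $k$; see Table~\ref{tab:bounds}.  Theirs
is the only earlier proof of this result that we know.  It represents a set by
a cluster of ranked trees, maintains each tree by an extension of the
Ben-Amram--Yoffe scheme, and absorbs a tree into another when deletions have
flattened it.

\begin{table}[ht]
  \centering
  \caption{Worst-case operation times on a set of current size $n$.}
  \label{tab:bounds}
  \begin{tabular}{@{}lccc@{}}
    \toprule
    & $\Union$ & $\Find$ & $\Delete$ \\
    \midrule
    Kaplan et al.~\cite{KST} & $O(k)$ & $O(1+\log_k n)$ & $O(1+\log_k n)$ \\
    Alstrup et al.~\cite{AGRT} & $O(k)$ & $O(1+\log_k n)$ & $O(\log^* n)$ \\
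    Alstrup et al.~\cite{ATGRZ}; Ben-Amram--Yoffe~\cite{BY}
      & $O(1)$ & $O(\log n)$ & $O(1)$ \\
    Li--Hong~\cite{LH}; reproved here & $O(k)$ & $O(1+\log_k n)$ & $O(1)$ \\
    \bottomrule
  \end{tabular}
\end{table}

\paragraph{Our approach.}
Put the elements at the leaves of a tree, and give each leaf a mass
proportional to $2^{-\mathrm{depth}}$.  If no node below the root has exactly
one child, then the subtree of any sibling of a leaf $x$ has at least the mass
of $x$.  Moving that sibling up to its grandparent doubles the mass of its
subtree, which pays for deleting $x$.

A union hangs one root below the other, and so may halve the mass of one input.
We can afford this because we maintain a lower bound on the \emph{square} of
the total mass, and $(s+t/2)^2\ge s^2+t^2$ whenever $s\ge t\ge0$.

\paragraph{Contributions.}
The theorem is due to Li and Hong.  Our contribution is the simpler structure
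and proof that result from these two observations.
\begin{enumerate}[leftmargin=2em]
  \item Deletion needs no node ranks, preorder list, leaf search, exchange of
  elements, or distinction between full and reduced trees.
  \item A set is a single tree with a single potential, so there is no cluster
  layer and no absorption procedure.
  \item The same argument covers every $k\ge2$ and uses no outside result.
  In~\cite{LH}, the cases $k=2,3$ rely on earlier structures.
\end{enumerate}
Several ingredients are borrowed.  Keeping elements at the leaves and moving
$O(k)$ children of a root during a union go back to Blum~\cite{Blum}; see
also~\cite{Smid,KST}.  Paying for a deletion by a few moves to a grandparent,
under an exponential potential, and resetting the rank of a flat tree are ideas
of Alstrup et al.~\cite{ATGRZ}.  Our three deletion cases parallel those
in~\cite{BY,LH}, and our levels and carries follow the base-$k$ counting
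of~\cite{LH}.  The potential is the Kraft sum from coding theory~\cite{Kraft}.

\section{Model and Main Result}

We use the interface of~\cite{LH} for a family of disjoint nonempty sets.
\begin{description}[leftmargin=8em,style=nextline]
  \item[$\MakeSet(x)$] Add the set $\{x\}$, for a new element $x$, and return
  its identifier.
  \item[$\Union(A,B,C)$] Merge two different sets $A$ and $B$ into a set with
  identifier $C$, retiring the old identifiers.
  \item[$\Find(x)$] Report the identifier of the set that holds $x$.
  \item[$\Delete(x)$] Given only a handle to $x$, take $x$ out of its set.  The
  set keeps its identifier, or disappears if it is now empty.
\end{description}
The model is also that of~\cite{LH}: a pointer machine with unit-cost counters,
or a word RAM with $\Theta(\log(N+k))$-bit words, where $N$ is the number of
live elements.  Records of constant size are allocated and freed in constant
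time, and space means the records in use.  Our counters are only set to zero,
incremented, and compared.

\begin{theorem}[Li and Hong~\cite{LH}]
\label{thm:main}
Let $k\ge2$ be an integer.  Union-find with deletions can be implemented in
$O(N)$ words, with worst-case time $O(1)$ for $\MakeSet$ and $\Delete$, $O(k)$
for $\Union$, and
\[
  O\!\left(1+\frac{\log n}{\log k}\right)
\]
for $\Find(x)$.  Here $N$ counts all elements currently alive, and $n$ counts
those in the set of $x$.
\end{theorem}

\section{Lifting and the Kraft Sum}
\label{sec:lift}

\subsection{Trees and child lists}

A set is stored as a rooted tree whose leaves are its elements.  The root is a
separate node, even for a singleton, and the root and the set identifier point
to each other.  A node that is neither the root nor a leaf is \emph{inner}.
An inner node is either \emph{marked} or \emph{unmarked}.

Every nonroot node points to its parent.  Every nonleaf keeps its children in
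three doubly linked lists, in arbitrary order: leaves, marked inner nodes, and
unmarked inner nodes.  In constant time we can therefore move a node to a new
parent, change its mark, test whether it has at most one child, pick one or two
of its children, or pick an inner child if it has one.

\subsection{The Kraft sum}

For a nonroot node $v$, let $d(v)$ be the number of its proper ancestors that
are inner; this is its depth minus one.  The \emph{mass} of a leaf $x$ is
$2^{-d(x)}$, and the \emph{Kraft sum} of the tree is the total mass
\[
  K=\sum_{\text{leaves }x}2^{-d(x)}.
\]

\begin{lemma}[Subtree mass]
\label{lem:mass}
Let $v$ be a nonroot node.  If every inner node in the subtree of $v$ has at
least two children, then the leaves of that subtree have total mass at least
$2^{-d(v)}$.
\end{lemma}

\begin{proof}
If $v$ is a leaf, equality holds.  Otherwise $v$ has at least two children, and
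by induction each of their subtrees has mass at least $2^{-d(v)-1}$.
\end{proof}

\subsection{Lifting}

Let $y$ be an inner node with parent $p$, and let $Z$ be a possibly empty set of
children of $y$.
\begin{quote}
$\Lift(y,Z)$: Make every node of $Z$ a child of $p$.  If $y$ is left with at
most one child, move that child (if any) to $p$ as well and discard $y$.
\end{quote}
Moved nodes keep their subtrees and their marks.  The time is $O(1+|Z|)$.

\begin{lemma}[Lifting]
\label{lem:lift}
Suppose that $y$ has at least one child and every other inner node has at least
two.  After $\Lift(y,Z)$:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
  \item every inner node has at least two children;
  \item no leaf has gained an ancestor, and the leaves in the subtrees rooted
  in $Z$ have lost the ancestor $y$;
  \item $K$ has grown by at least $|Z|\cdot2^{-d(y)-1}$.
\end{enumerate}
\end{lemma}

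\begin{proof}
If $y$ survives, it has at least two children and $p$ has lost none.  If $y$ is
discarded, $p$ receives at least one child in its place.  This proves (a), and
(b) is immediate.  By (b), no leaf loses mass, and the mass of each subtree
rooted in $Z$ doubles.  Each of these disjoint subtrees had mass at least
$2^{-d(y)-1}$ by Lemma~\ref{lem:mass}, which proves (c).
\end{proof}

\section{Levels and Marks}

The root of each tree stores an integer $r\ge0$, its \emph{level}.  Write $m$
for the number of marked nodes in the tree, and define its \emph{weight} as
\[
  w=(m+1)\,k^r.
\]
The algorithm never computes $w$ or $K$.

\begin{invariant}
\label{inv}
Between operations, every tree satisfies the following.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
  \item Every inner node has at least two children.
  \item All marked nodes are children of the root, and $m<k$.
  \item Every leaf has at most $r$ unmarked inner ancestors.
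  \item $K^2\ge w$.
\end{enumerate}
\end{invariant}

Thus a mark permits one subtree of the root to be one step deeper than the
level would otherwise allow.  When $k$ marks have accumulated, we trade them
for a level.

\section{Operations}

\subsection{\texorpdfstring{$\MakeSet$}{MakeSet}}

Create a root of level zero whose only child is the leaf $x$, and return its
identifier.  Invariant~\ref{inv} holds with $K=w=1$.

\subsection{\texorpdfstring{$\Union$}{Union}}

Subscripts $A$ and $B$ refer to the input trees before the operation.  Count
the marked children of both roots, and exchange the inputs if necessary so that
$(r_A,m_A)\ge(r_B,m_B)$ lexicographically.  Let $a$ and $b$ be the roots of $A$
and $B$, and let $Z$ be the set of marked children of $b$ at this moment.
\begin{enumerate}[leftmargin=2em]
  \item Make $b$ an inner child of $a$.  If $r_A=r_B$, mark $b$.  If
  $r_A>r_B$, leave $b$ unmarked and unmark the nodes of $Z$.
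  \item Call $\Lift(b,Z)$.
  \item (Carry.)  If $a$ has at least $k$ marked children, unmark them all and
  add one to the level of $a$.
\end{enumerate}
The root $a$ receives the identifier $C$.

\subsection{\texorpdfstring{$\Find$}{Find}}

Walk from $x$ up to the root and return its identifier.

\subsection{\texorpdfstring{$\Delete$}{Delete}}

Let $y$ be the parent of $x$.  Discard the leaf $x$, and then apply the one case
that fits.
\begin{enumerate}[leftmargin=2em]
  \item If $y$ is inner, pick a remaining child $z$ of $y$ and call
  $\Lift(y,\{z\})$.
  \item If $y$ is the root and has an inner child $c$, pick two children $z,z'$
  of $c$ and call $\Lift(c,\{z,z'\})$.
  \item If $y$ is the root and has no inner child, set its level to zero.  If
  it has no child at all, discard it together with its identifier.
\end{enumerate}
The children picked in the first two cases exist by (i).

\section{Correctness}

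A lift changes neither the root of a tree nor its set of leaves.  Hence the
leaves of each tree are always the elements of the set named at its root, and
$\Find$ answers correctly.  It remains to check the invariant.

\begin{lemma}[Union]
\label{lem:union}
Invariant~\ref{inv} holds after a $\Union$ if it held before.
\end{lemma}

\begin{proof}
Consider first the tree after step~2, whose level is $r_A$.  Since $B$ is
nonempty, $b$ had a child, so Lemma~\ref{lem:lift} applies and gives (i).  All
marked nodes are children of $a$, because $Z$ has been lifted.  The leaves of
$A$ are unaffected.  We check (iii) for the leaves of $B$, and also that
$w\le w_A+w_B$.
\begin{itemize}[leftmargin=2em]
  \item Let $r_A=r_B$.  The only possible new inner ancestor is $b$, which is
  marked, so (iii) holds.  Also $m\le m_A+m_B+1$, so $w\le w_A+w_B$.
  \item Let $r_A>r_B$.  A leaf below some $z\in Z$ now counts $z$ as unmarked,
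  but is no longer below $b$.  For any other leaf of $B$, only $b$ can add to
  the count.  The count is thus at most $r_B+1\le r_A$, so (iii) holds.  Also
  $m=m_A$, so $w=w_A$.
\end{itemize}
The order of the inputs gives $w_A\ge w_B$.  This is clear for equal levels,
and otherwise $w_A\ge k^{r_B+1}\ge w_B$ because $m_B<k$.  Step~1 halves the
mass of each leaf of $B$, and step~2 does not decrease $K$.  Therefore
\[
  K^2\ \ge\ \bigl(\sqrt{w_A}+\tfrac12\sqrt{w_B}\bigr)^2
     \ \ge\ w_A+\sqrt{w_Aw_B}
     \ \ge\ w_A+w_B\ \ge\ w,
\]
which is (iv).

Only the condition $m<k$ can still fail, and in that case the carry restores
it.  A leaf has at most one marked ancestor, so raising the level by one
preserves (iii).  The carry leaves the shape of the tree unchanged and lowers
the weight from $(m+1)k^{r_A}$ to $k^{r_A+1}$, so it preserves (i) and (iv).
\end{proof}

\begin{lemma}[Deletion]
\label{lem:delete}
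Invariant~\ref{inv} holds after a $\Delete$ if it held before.
\end{lemma}

\begin{proof}
In case~3, a surviving tree has no inner nodes and has $K\ge1=w$, so all four
conditions hold.

In cases~1 and~2, Lemma~\ref{lem:lift} applies to the tree without $x$, and its
parts (a) and (b) give (i) and (iii).  The lift moves only children of an inner
node, which are unmarked, and it creates no marks.  Hence (ii) holds and $w$
does not increase.  For (iv) it suffices that $K$ does not decrease.  Removing
$x$ costs mass $2^{-d(y)-1}$ in case~1 and mass $1$ in case~2.  By
Lemma~\ref{lem:lift}(c), the lift gains at least $2^{-d(y)-1}$ in case~1 and at
least $2\cdot2^{-d(c)-1}=1$ in case~2.
\end{proof}

\section{Worst-Case Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:union} and~\ref{lem:delete}, Invariant~\ref{inv} holds after
every operation.  Consider a tree with $n$ leaves.  Each leaf has mass at most
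one, so (iv) gives
\[
  k^r\le w\le K^2\le n^2.
\]
By (ii) and (iii), a leaf has at most $r+1$ inner ancestors.  Hence $\Find$
follows at most $r+2\le2+2\log_k n$ parent pointers.

$\MakeSet$ creates two nodes.  $\Delete$ removes a leaf and performs at most one
lift, with $|Z|\le2$.  Both take $O(1)$ time.  $\Union$ counts fewer than $2k$
marks, performs one lift with $|Z|<k$, and unmarks fewer than $2k$ nodes, so it
takes $O(k)$ time.

By (i), the tree has fewer than $n$ inner nodes, and so at most $2n$ nodes in
all.  A node holds a constant number of pointers and bits, and the root also
holds $r\le2\log_2 n$.  Thus each set occupies $O(n)$ words, and the total is
$O(N)$.
\end{proof}

As observed in~\cite{LH}, these bounds are optimal for $2\le k\le n$.  With
logarithmic words, worst-case union time $t_u$ forces worst-case find time
$\Omega(\log n/\log t_u)$ even without deletions~\cite{ABR}.

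\section{Discussion}

The potential in~\cite{LH} values a node by the rank of its parent, so moving a
subtree earns credit only for the subtree's top node.  The Kraft sum credits
all of its leaves, and Lemma~\ref{lem:mass} bounds that credit from the shape of
the tree alone.  This is why our nodes need no ranks.

Our marked subtrees, together with the rest of the tree, correspond to the
member trees of a cluster in~\cite{LH}.  There each member has its own lower
bound to maintain, and a member that can no longer maintain it must be absorbed
or reset.  Here the single bound (iv) covers the whole set, so a deletion treats
marked and unmarked nodes alike.  The cost is in the constants: we use up to
$2n$ nodes instead of $n$, and squaring $K$ puts the factor two in the height
bound.  Like~\cite{LH}, we make no claim about inverse-Ackermann amortized
bounds.

\section{Conclusion}

Constant-time deletion across the whole worst-case tradeoff needs only one tree
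per set and at most one lift per update.  The height of the tree is at most
$r+2$, and the inequalities $k^r\le K^2\le n^2$ tie $r$ to the current size of
the set.

\end{document}
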